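\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[The index shift for the magnetic Laplacian]{The index shift between magnetic Neumann and Dirichlet eigenvalues grows at the optimal rate, uniformly in the field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P15, 35P20, 81Q10}
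\keywords{magnetic Laplacian, Levine--Weinberger inequality, index shift, Landau levels}

\begin{abstract}
Let $\lambda_k^B$ and $\mu_k^B$ be the Dirichlet and Neumann eigenvalues of the Laplacian with a homogeneous magnetic field $B$ on a bounded $C^1$-domain in $\R^d$, $d\ge2$. We show that $\mu^B_{k+m}\le\lambda_k^B$ whenever $m\le c\,(k^{1-1/d}+\|B\|^{(d-1)/2})$, where $c>0$ depends only on the domain. No convexity, symmetry, topological or dynamical hypothesis is made, and the power of $k$ is optimal. In particular, the Levine--Weinberger inequality $\mu^B_{k+d}\le\lambda_k^B$ holds for all fields if $k$ is large, and for all $k$ if the field is strong. We also show that in three dimensions $c$ must depend on the domain: for plates with a thick rim the shift can be as small as $O(k^{1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the order of growth of the index shift between Neumann and Dirichlet eigenvalues in a homogeneous magnetic field. Without a field, Levine and Weinberger~\cite{LW86} proved $\mu_{k+d}\le\lambda_k$ for convex domains in $\R^d$, and Friedlander~\cite{F91} and Filonov~\cite{F05} obtained the shift $1$ without convexity. Levine and Weinberger closed their paper by asking for a better shift, depending on $k$. The second term in Weyl's law suggests the order $k^{1-1/d}$.

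Less is known when a field is present. Frank and Laptev~\cite{FL10} obtained the shift $1$ in three dimensions. In the plane they compared the two counting functions at the Landau levels. Lotoreichik~\cite{L24} obtained the shift $1$ for convex planar domains, and the shift $2$ at simple Dirichlet eigenvalues of convex domains in $\R^3$ which are invariant under a half-turn about the direction of the field. He asked whether convexity and symmetry are needed, and whether the planar shift can be raised to $2$.

We show that on a $C^1$-domain, in any dimension, every fixed shift is admissible outside a bounded set of pairs (index, field), and that the shift grows at the rate predicted by Weyl's law. The point is uniformity in the field. The cyclotron radius may be anything between the wavelength and infinity. The Dirichlet eigenvalues may cluster at Landau levels, and the energy may lie in a spectral gap of the operator in the whole space, where nothing like a plane wave exists.

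\subsection{Main results}
Let $d\ge2$ and let $B$ be a real antisymmetric $d\times d$ matrix with operator norm $\|B\|$. Put
\[
D=-\ii\nabla,\qquad \Pi=D+\tfrac12Bx .
\]
For a bounded Lipschitz domain $\Omega\subset\R^d$, the quadratic form $\int_\Omega|\Pi u|^2\dd x$ on $H^1_0(\Omega)$ and on $H^1(\Omega)$ defines the magnetic Dirichlet and Neumann Laplacians. We write $\lambda_1^B(\Omega)\le\lambda^B_2(\Omega)\le\dots$ and $\mu_1^B(\Omega)\le\mu^B_2(\Omega)\le\dots$ for their eigenvalues, counted with multiplicity.

\begin{thm}\label{thm:1}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^1$-boundary. There is $c=c(\Omega)>0$ such that, for every $B$ and every $k\in\N$,
\[
\mu^B_{k+m}(\Omega)\le\lambda_k^B(\Omega)\qquad\text{for all integers}\quad 0\le m\le c\,\lambda_k^B(\Omega)^{(d-1)/2}.
\]
\end{thm}

One always has $\lambda_k^B\ge\|B\|$. The diamagnetic bound for the heat trace at time $1/\lambda_k^B$ gives $k\le e(4\pi)^{-d/2}|\Omega|(\lambda_k^B)^{d/2}$. Hence Theorem~\ref{thm:1} has the following consequence.

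\begin{cor}\label{cor}
For $\Omega$ as above there is $c=c(\Omega)>0$ such that, for every $B$ and every $k\in\N$,
\[
\mu^B_{k+m}(\Omega)\le\lambda_k^B(\Omega)\qquad\text{with}\quad m=\big\lfloor c\,\big(k^{1-1/d}+\|B\|^{(d-1)/2}\big)\big\rfloor .
\]
In particular, $\mu^B_{k+d}(\Omega)\le\lambda_k^B(\Omega)$ as soon as $k+\|B\|$ exceeds a constant depending only on $\Omega$.
\end{cor}

The exponent $1-1/d$ cannot be raised for any smooth domain. Indeed, for $B=0$ both counting functions obey Weyl's law with remainder $O(\lambda^{(d-1)/2})$; see~\cite{I16}.

In Weyl's law the shift is proportional to the surface area. In view of the isoperimetric inequality one may therefore expect a constant $c$ depending on $d$ only; compare the results and conjectures of Freitas and Gama~\cite{FG24} for $B=0$. Our second theorem shows that a magnetic field rules this out.

\begin{thm}\label{thm:2}
Let $d=3$ and $B\ne0$. There are a constant $C$, smooth bounded domains of revolution $\Omega_j$ homeomorphic to a ball, and integers $k_j\to\infty$ such that
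\[
\mu^B_{k_j+\lceil C\sqrt{k_j}\rceil}(\Omega_j)>\lambda^B_{k_j}(\Omega_j).
\]
\end{thm}

The constant in Theorem~\ref{thm:1} comes from a compactness argument and is not explicit. The theorem says nothing about small indices in weak fields. Thus it does not settle the conjecture that $\mu_{k+d}\le\lambda_k$ for all domains and all $k$, and it answers the questions of~\cite{L24} only outside a bounded range of $(k,B)$. It does not cover domains with corners.

To prove Theorem~\ref{thm:1} we construct many exact solutions of the eigenvalue equation on whose span the Neumann form is negative. They are generated by sources outside $\Omega$. The singularities of the resolvent are removed by a factor which commutes with the magnetic Laplacian and moves supports only in directions almost tangent to the boundary. If the energy is comparable with the field, translates of one such solution suffice. If it is much larger, we restrict the form to a family of solutions for which its trace is negligible. Pairs of wave packets following reflected cyclotron orbits show that its trace norm is of the order of the surface area. A bound on the operator norm then forces many negative eigenvalues.

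\subsection{Overview of the literature}
For $B=0$, the shift $2$ for convex planar domains is due to Payne~\cite{P55}. Rohleder~\cite{R25} extended it to simply connected domains, and Tang and Zhang~\cite{TZ26} treated $k=1$ for all planar Lipschitz domains. Shifts that are exponentially large in $d$ were found by Filonov~\cite{F26}. Freitas and Gama~\cite{FG24} derived a shift of order $k^{1-1/d}$ for large $k$ from the two-term Weyl law, which requires a non-periodicity condition on the billiard flow. Without this condition, the estimates of Safarov and Filonov~\cite{SF10,S13} lead to the order $k^{1-3/d}$; see~\cite{FG24}.

In the magnetic case, asymptotic formulae for the number of edge states are known for smooth planar domains in certain semiclassical regimes; see Frank~\cite{Fr07}, Ivrii~\cite{I10}, and Cornean, Fournais, Frank and Helffer~\cite{CFFH}. We are not aware of a published growing shift which is uniform in the field.

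Several of our tools have precedents. Adding solutions of the equation to the Dirichlet eigenfunctions is Filonov's argument~\cite{F05}. The vanishing trace goes back to Friedlander's plane waves and to the averaging over a Landau level in~\cite{FL10}. Negative eigenvalues of the form on a space of solutions are counted in~\cite{SF10,S13}. In the plane, multiplying the Green function by a scalar factor vanishing at the Landau levels is a device of Hornberger and Smilansky~\cite{HS02}.

\subsection*{Structure of the paper}
Section~\ref{sec:pre} contains the variational lemma, estimates for the magnetic Laplacian in $\R^d$, and the geometric facts we need. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:1} and~\ref{sec:2}. An interpolation lemma is deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

Inner products are linear in the first entry. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$, the unit sphere of $\R^d$ by $\Sp$, and surface measure by $\sigma$. We write $\langle x\rangle=1+|x|$.

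\subsection{The variational lemma}
For an open set $G\subset\R^d$ put
\[
Q_G[u]=\int_G\big(|\Pi u|^2-|u|^2\big)\dd x .
\]
For a bounded Lipschitz domain $G$, let $n(G,B)$ be the maximal dimension of a space of solutions $u\in H^1(G)$ of $\Pi^2u=u$ on which $Q_G$ is negative definite.

\begin{lem}[cf.~\cite{F05,SF10}]\label{lem:var}
If $\lambda_k^B(G)\le1$ and $n=n(G,B)$, then $\mu^B_{k+n}(G)\le1$.
\end{lem}

\begin{proof}
Solutions are $Q_G$-orthogonal to $H^1_0(G)$. Hence a negative definite space of solutions meets the span of the first $k$ Dirichlet eigenfunctions trivially, and $Q_G\le0$ on the sum of these two spaces. The min-max principle gives the claim.
\end{proof}

\subsection{The magnetic Laplacian in the whole space}
Let $H=\Pi^2$ in $L^2(\R^d)$. We assume $0<b:=\|B\|\le1$ and put
\[
r=1/b,\qquad T=\pi r,\qquad U(s)=e^{-\ii s(H-1)} .
\]
After an orthogonal change of variables, $x=(x',x'')\in\R^2\times\R^{d-2}$ and
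\begin{equation}\label{eq:split}
B=b\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus B'',\qquad H=H'+H'' .
\end{equation}
The operators $H'$ and $H''$ act in $x'$ and $x''$, and $H''=0$ if $d=2$. The spectrum of $H'$ consists of the Landau levels $(2q+1)b$, $q\in\N_0$, so $e^{-\ii TH'}=-1$. Moreover, $\inf\spec H=\frac12\tr|B|$.

The magnetic translations $(\tau_yf)(x)=e^{-\frac\ii2x\cdot By}f(x-y)$ commute with $\Pi$, and $\tau_y\delta_0=\delta_y$. The Heisenberg equations have the solution
\begin{equation}\label{eq:heis}
U(s)^*\Pi U(s)=e^{2sB}\Pi,\qquad U(s)^*xU(s)=\tfrac12\big(1+e^{2sB}\big)x+M(s)D,
\end{equation}
where $M(s)=2\int_0^se^{2tB}\dd t$. Note that
\begin{equation}\label{eq:M}
\|M(s)\|\le2|s|,\qquad\|M(s)-2s\|\le2s^2/r .
\end{equation}

\begin{lem}\label{lem:prop}
Let $\hat f\in C_c^\infty(\R^d)$ be supported in a closed ball $\cK$. For every multi-index $\alpha$ and every $N$ there is $C$, independent of $B$, $s$ and $x$, such that
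\[
|\Pi^\alpha U(s)f(x)|\le C\big(1+\dist(x,M(s)\cK)\big)^{-N}.
\]
\end{lem}

\begin{proof}
The Wigner function of $f$ is a Schwartz function of $(z,\xi)$. It vanishes for $\xi\notin\cK$ because $\cK$ is convex. By~\eqref{eq:heis}, the measure $|U(s)f|^2\dd x$ is its push-forward under $(z,\xi)\mapsto\frac12(1+e^{2sB})z+M(s)\xi$. The first summand has length at most $|z|$. So the $L^2$-norm of $U(s)f$ over the unit ball centred at $x$ obeys the asserted bound.

By~\eqref{eq:heis} again, $\Pi^\alpha U(s)f=U(s)f_\alpha$, where $f_\alpha$ stays in a bounded subset of the Schwartz space and $\supp\hat f_\alpha\subset\cK$. Thus all magnetic derivatives obey the same local $L^2$-bound. Apply $\tau_{-x}$ and the Sobolev inequality in the unit ball.
\end{proof}

We shall measure functions by means of the operator
\[
\Lambda=\frac{r}{1+r^2(H-1)^2}.
\]
The Fourier transform of $(1-|s|)_+^2$ is a positive multiple of $(t-\sin t)/t^3$. Hence, for each $\eps>0$, a suitable multiple $\theta_\eps$ of $(1-|s|/\eps)^2_+$ satisfies, for all $r$,
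\begin{equation}\label{eq:major}
\Lambda\le\int_{|s|\le\eps r}\theta_\eps(s/r)\,U(s)\dd s .
\end{equation}

Fix a real even function $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ and $\psi(1)=1$, and put $\Psi=\psi(\sqrt H)$. The relation $[H,\Pi]=-2\ii B\Pi$ gives, by induction, $\|\Pi^\alpha u\|\le C_\alpha\|(H+1)^{|\alpha|}u\|$. So the operators $\Pi^\alpha\Psi$ are bounded uniformly in $B$. We call a smooth function a \emph{symbol} if, for some $N$, it and all its derivatives are $O(\langle\xi\rangle^N)$.

\begin{lem}\label{lem:dos}
There is $C=C(d)$ such that, for every distribution $g$ for which $\hat g$ is a symbol,
\[
\limsup_{B\to0}\|\Lambda^{1/2}\Psi g\|^2\le C\int_{\Sp}|\hat g|^2\dd\sigma .
\]
If $\hat g\in C_c^\infty(\R^d\setminus\{0\})$, the same holds without the factor $\Psi$.
\end{lem}

\begin{proof}
Let first $\hat g\in C_c^\infty(\R^d\setminus\{0\})$. By~\eqref{eq:M}, $|M(s)\xi|\ge|s||\xi|$ for $|s|\le r/2$. A partition of unity in $\xi$ and Lemma~\ref{lem:prop} give $|(U(s)g,g)|\le C_g\langle s\rangle^{-2}$ for these $s$. By~\eqref{eq:major}, strong resolvent convergence and dominated convergence,
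\[
\limsup_{B\to0}(\Lambda g,g)\le\theta_{1/2}(0)\int_\R\big(e^{\ii s(\Delta+1)}g,g\big)\dd s=C\int_\Sp|\hat g|^2\dd\sigma .
\]

A general $g$ differs from such a function by $(-\Delta-1)g_1$, where $\hat g_1$ is a symbol. The distribution $g_1$ is a finite sum of derivatives of functions which are square integrable against every polynomial weight. Substituting $D=\Pi-\frac12Bx$, we see that $\|\Psi g_1\|=O(1)$. Since $H+\Delta=Bx\cdot D+\frac14|Bx|^2$, the same argument gives $\|\Psi(H+\Delta)g_1\|=O(b)$. Therefore
\[
\|\Lambda^{1/2}\Psi(-\Delta-1)g_1\|\le r^{-1/2}\|\Psi g_1\|+r^{1/2}\|\Psi(H+\Delta)g_1\|\to0 .\qedhere
\]
\end{proof}

\subsection{Dilated domains}
Let $\Omega$ be a bounded $C^1$-domain, and let $G=L\,O\Omega$ with $L\ge1$ and $O$ orthogonal. Write $\Sigma=\partial G$ and let $\nu$ be the outer unit normal. The following facts hold with constants independent of $L$ and $O$.

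\begin{itemize}
\item[(G1)] $\sigma(\Sigma)=CL^{d-1}$, and the part of $\Sigma$ in any ball of radius $\rho$ has measure at most $C\rho^{d-1}$. Moreover, $\|u\|_{L^2(\Sigma)}\le C(\|u\|+\|\Pi u\|)$, by the trace and diamagnetic inequalities.
\item[(G2)] For each $\eta>0$ there is $\kappa>0$ such that $|\nu(x)-\nu(y)|\le\eta$ and $|(x-y)\cdot\nu(y)|\le\eta|x-y|$ whenever $x,y\in\Sigma$ and $|x-y|\le\kappa L$.
\item[(G3)] For each $\eta\in(0,1)$ there are $\kappa>0$ and a set $\Gamma\subset\Sigma$ with $\sigma(\Gamma)\ge\kappa L^{d-1}$ such that, for all $y\in\Gamma$, we have $|\nu(y)+e_1|\le\eta$ and
\[
\{x\colon x_1>\eta|x|,\ |x|<\kappa L\}\subset G-y\subset\{x\colon x_1\ge-\eta|x|\}.
\]
\end{itemize}

Only (G3) needs a comment. Let $x^0$ minimise $x_1$ over $\overline G$, so that $\nu(x^0)=-e_1$. For small $\rho>0$, inside the ball of radius $\rho L$ about $x^0$ the set $G$ is the region above a graph of slope at most $\eta$. Let $\Gamma$ consist of the points of $\Sigma$ within distance $\eta\rho L/2$ of $x^0$. Inside the ball both inclusions are clear. If $z\in G$ lies outside it and $y\in\Gamma$, then $z_1-y_1\ge-\eta\rho L/2\ge-\eta|z-y|$.

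Wave packets which cross $\Sigma$ transversally are almost orthogonal in the following sense.

\begin{lem}\label{lem:bessel}
Let $\hat f\in C_c^\infty(\R^d)$ be supported in a closed ball $\cK\subset\{|\xi|\le3\}$, let $\gamma\in(0,1)$, and put $\Sigma'=\{y\in\Sigma\colon|\xi\cdot\nu(y)|\ge\gamma\text{ for all }\xi\in\cK\}$. Then
\[
\Big\|\Lambda^{1/2}\int_{\Sigma'}a(y)\,\tau_yf\dd\sigma(y)\Big\|\le C\|a\|_{L^2(\Sigma')},
\]
with $C$ independent of $a$, $B$, $L$ and $O$.
\end{lem}

\begin{proof}
Take $\kappa$ from (G2) with $\eta=\gamma/24$. Splitting $\Sigma'$ into a bounded number of pieces, we may assume that its diameter is at most $\kappa L$. Let $x,y\in\Sigma'$, $\xi\in\cK$ and $|s|\le\gamma r/6$, and put $z=x-y-M(s)\xi$. By~\eqref{eq:M},
\[
|z|\ge|z\cdot\nu(y)|\ge\gamma|s|-\tfrac\gamma{24}|x-y|\qquad\text{and}\qquad|z|\ge|x-y|-6|s| .
\]
Hence $|z|\ge c_\gamma(|x-y|+|s|)$. Lemma~\ref{lem:prop} gives $|(U(s)\tau_yf,\tau_xf)|\le C(1+|x-y|+|s|)^{-d-1}$. Now use~\eqref{eq:major} with $\eps=\gamma/6$, integrate in $s$, and apply Schur's test with (G1).
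\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

The eigenvalues are continuous in $B$, so it suffices to treat $B\ne0$. Suppose that no constant $c$ works. Then there is a sequence of triples $(B,k,m)$ which violate the inequality and satisfy $m=o(L^{d-1})$, where $L=\lambda_k^B(\Omega)^{1/2}$. Necessarily $m\ge1$, so $L\to\infty$.

Dilate $\Omega$ by $L$, replace $B$ by $B/L^2$, and choose coordinates as in~\eqref{eq:split}. By Lemma~\ref{lem:var} we obtain domains $G_j=L_jO_j\Omega$ and fields $B_j\ne0$ with
\begin{equation}\label{eq:contra}
L_j\to\infty,\qquad\tfrac12\tr|B_j|\le1,\qquad n(G_j,B_j)=o(L_j^{d-1}).
\end{equation}
After passing to a subsequence, $B_j$ converges. We derive a contradiction separately for a non-zero and for a zero limit.

\subsection{The limit field is non-zero}
Let $B_j\to B\ne0$. Objects without the index $j$ refer to $B$.

\smallskip
\noindent\emph{Step 1: removing the singularities of the resolvent.}
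Fix $q_0\in\N_0$ with $(2q_0+3)b>2$. Let $P_q$ be the projection onto the $q$-th Landau level of $H'$. Put
\[
p(t)=\prod_{q=0}^{q_0}\big((2q+1)b+t-1\big),
\]
and let $p_q$ be this product without its $q$-th factor. For $g\in C_c^\infty(\R^d)$ define
\[
\cR g=\sum_{q\le q_0}P_q\,p_q(H'')g+\max\{H-1,1\}^{-1}\Big(1-\sum_{q\le q_0}P_q\Big)p(H'')g .
\]
Then $(H-1)\cR g=p(H'')g$, which is supported in $\supp g$. For large $j$ define $\cR_j$ in the same way, with the same $q_0$.

Put $u=\cR g$ and $u_j=\cR_jg$. The operators $H_j$ and $H_j'$ converge in the strong resolvent sense, and for large $j$ the projections are fixed continuous functions of $H'_j$. Hence $u_j\to u$ in $L^2$, and by the equation $H_ju_j\to Hu$ in $L^2$. Writing $\Pi^{(j)}=D+\frac12B_jx$, we get $\|\Pi^{(j)}u_j\|\to\|\Pi u\|$. Together with convergence in distributions this gives
\begin{equation}\label{eq:conv}
u_j\to u\quad\text{and}\quad\Pi^{(j)}u_j\to\Pi u\qquad\text{in }L^2(\R^d).
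\end{equation}

\smallskip
\noindent\emph{Step 2: an edge state.}
Let $\mathbb H=\{x_1>0\}$. We claim that $Q_{\mathbb H}[\cR g]<0$ for some $g\in C_c^\infty(\{x_1<0\})$.

Pass to the Landau gauge in $x'$ and take $g=g_1(x_1)g_2(x_2)g_3(x'')$. The Fourier transform in $x_2$ and the spectral theorem for $H''$ turn $H$ into the family of operators $-\partial_1^2+b^2(x_1-a)^2+t$, with $a\in\R$ and $t\in\spec H''$. Let $v_{a,t}$ be the result of applying the corresponding fibre of $\cR$ to $g_1$. On $(0,\infty)$ it is a square integrable solution at energy $1$. Therefore $Q_{\mathbb H}[\cR g]$ is the integral of
\[
F(a,t)=-v_{a,t}'(0)\,\overline{v_{a,t}(0)}
\]
against the product of the spectral measures of $g_2$ and $g_3$. The function $F$ is continuous, and it is bounded by a polynomial in $t$ uniformly in $a$. Also, $C_c^\infty$ is a core for every power of $H''$. It thus suffices to find $g_1$ and $a$ with $F(a,t_0)<0$, where $t_0=\inf\spec H''$.

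By~\eqref{eq:contra}, $1-t_0\ge b$. Let $Y\ne0$ be a real solution of $-Y''+b^2x^2Y=(1-t_0)Y$ decaying at $+\infty$. If $1-t_0=b$, then $Y$ is a Gaussian. If $1-t_0>b$, then $Y$ has a zero, by Sturm's theorem. In both cases $YY'>0$ at some point, which we call $-a$. For $x_1\ge0$ we have $v_{a,t_0}(x_1)=\ell(g_1)Y(x_1-a)$ with a linear functional $\ell$, and $F(a,t_0)<0$ provided that $\ell(g_1)\ne0$.

If $1-t_0$ is not a Landau level, the fibre of $\cR$ is a non-zero multiple of the resolvent. If it is a Landau level, the fibre is a non-zero multiple of the eigenprojection. In either case $\ell$ is integration against a non-trivial solution of the differential equation. So it does not vanish on $C_c^\infty(-\infty,0)$, and the claim follows.

\smallskip
\noindent\emph{Step 3: translates along the boundary.}
Normalise $g$ so that $Q_{\mathbb H}[u]=-3$, and write $\|v\|_*^2=\|v\|^2+\|\Pi v\|^2$, using the field to which $v$ belongs. Fix $\eps\in(0,1)$ with $\eps(2\|u\|_*+3)\le\frac12$. Choose $R$ and a smooth cut-off $\zeta$ supported in $\{|x|<R\}$ such that
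\[
\|(1-\zeta)u\|_*<\eps,\qquad Q_{\mathbb H}[\zeta u]<-2 .
\]
Take $\Gamma_j$ from (G3). For large $j$ and $y\in\Gamma_j$, the sets $G_j-y$ and $\mathbb H$ coincide in $\{|x|<R,\ |x_1|>\eta R\}$. We fix $\eta$ small. Then, for all such $j$ and $y$, the set $G_j-y$ misses $\supp g$, and by~\eqref{eq:conv} we have $Q_{G_j}[\tau_y(\zeta u_j)]\le-1$. In particular, $\tau_yu_j$ is a solution in $G_j$.

By (G1) there are $N\ge cL_j^{d-1}$ points of $\Gamma_j$ at mutual distances at least $2R$. Let $K$ and $K_0$ be the matrices of $Q_{G_j}$ on the corresponding functions $\tau_yu_j$ and $\tau_y(\zeta u_j)$. The latter have disjoint supports, so $K_0\le-1$. The form $Q_{G_j}$ is bounded by $\|\cdot\|_*^2$. The inequality $\|XY\|_1\le\|X\|_2\|Y\|_2$ therefore gives, for large $j$,
\[
\|K-K_0\|_1\le N\big(2\eps\|\zeta u_j\|_*+\eps^2\big)\le N/2 .
\]
On the non-negative spectral subspace of $K$ the form of $K-K_0$ is at least $1$, so this subspace has dimension at most $N/2$. Hence $n(G_j,B_j)\ge N/2$, contrary to~\eqref{eq:contra}.

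\subsection{The limit field is zero}
Now $r\to\infty$ and $L\to\infty$, with no relation between the two. We drop the index $j$. Constants are independent of $j$, and all estimates are meant for large $j$.

\smallskip
\noindent\emph{Step 1: a family of exact solutions.}
Integrate the propagator over one cyclotron period:
\[
\cR_0=r^{-1/2}\int_0^TU(s)\dd s .
\]
Since $e^{-\ii TH'}=-1$, we have $\ii(H-1)\cR_0=r^{-1/2}\varphi_0(\sqrt{H''})$, where $\varphi_0(t)=1+e^{-\ii T(t^2-1)}$. The operator on the right does not move supports in $x'$, but it has infinite range in $x''$. We therefore replace $\varphi_0$ by the function $\varphi$ of Lemma~\ref{lem:app} and set
\[
\cR=\cR_0+r^{-1/2}\,\frac{(\varphi-\varphi_0)(\sqrt{H''})}{\ii(H-1)} ,
\]
where the quotient is defined by the joint functional calculus of $H'$ and $H''$, with $0/0=0$. That lemma gives
\begin{equation}\label{eq:R}
\ii(H-1)\cR=r^{-1/2}\varphi(\sqrt{H''}),\qquad\|\cR-\cR_0\|\le Cr^{-1/2},\qquad\cR\cR^*\le C\Lambda .
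\end{equation}
By finite propagation speed for the magnetic wave equation, $\varphi(\sqrt{H''})$ enlarges supports by at most $C_0r$, and only in $x''$. Likewise $\Psi$ enlarges supports by at most $1$.

Take $\Gamma$ from (G3) with a fixed $\eta<1/(2C_0+6)$. One more smallness condition on $\eta$, depending only on $d$, is imposed in Step~5. Put
\[
z_*=-\sqrt2\,r\,e_1,\qquad w(x)=\min\big\{1,\ \big(2-4r^{-1}\dist(x,\Gamma+z_*)\big)_+\big\},\qquad E=\Psi\cR w .
\]
Let $h\in L^2(\R^d)$ and $z\in\supp(H-1)Eh$. There is $y\in\Gamma$ with $z_1-y_1\le-r/2$ and $|z-y|\le(C_0+3)r$. By (G3), $z\notin\overline G$. Thus the smooth function $Eh$ is a solution in $G$.

Define $S_0,S_1\colon L^2(\R^d)\to L^2(\Sigma)$ by $S_0h=Eh|_\Sigma$ and $S_1h=\ii\nu\cdot\Pi Eh|_\Sigma$. By Green's formula,
\[
Q_G[Eh]=(Kh,h),\qquad K=\tfrac12\big(S_0^*S_1+S_1^*S_0\big).
\]
So $K$ has at most $n(G,B)=o(L^{d-1})$ negative eigenvalues. We shall deduce that $\|K\|_1=o(L^{d-1})$, and then show that this is false.

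\smallskip
\noindent\emph{Step 2: the trace of $K$.}
For $|\alpha|\le1$ we have $\Pi^\alpha\delta_0=D^\alpha\delta_0$, and hence
\begin{equation}\label{eq:eval}
(\Pi^\alpha Eh)(y)=\big(h,\ w\,\tau_y\cR^*\Psi D^\alpha\delta_0\big).
\end{equation}
By~\eqref{eq:R} and Lemma~\ref{lem:dos}, the functions $\cR^*\Psi D^\alpha\delta_0$ are bounded in $L^2$. Thus
\begin{equation}\label{eq:HS}
\|S_0\|_2^2+\|S_1\|_2^2\le CL^{d-1},
\end{equation}
and $K$ is of trace class. For an orthonormal basis $(h_l)$ of $L^2(\R^d)$, formula~\eqref{eq:eval} gives
\[
\varrho(y):=\sum_l|Eh_l(y)|^2=\int_{\R^d}w(x+y)^2\,|\cR^*\Psi\delta_0(x)|^2\dd x .
\]
As $w^2$ has Lipschitz constant at most $8/r$, we get $|\nabla\varrho|\le C/r$. Since $2\operatorname{Re}(\bar u\,\ii\Pi u)=\nabla|u|^2$, it follows that
\begin{equation}\label{eq:trace}
\tr K=\frac12\int_\Sigma\partial_\nu\varrho\dd\sigma=o(L^{d-1}).
\end{equation}

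\smallskip
\noindent\emph{Step 3: the trace norm of $K$ is small.}
Let $\gamma\in(0,1)$. Choose finitely many smooth functions $\vartheta_i\ge0$ with $\sum_i\vartheta_i=1$ on $\Sp$, each supported in a ball $\cK_i$ of radius $\gamma$ centred on $\Sp$. For $y\in\Sigma$ let $J(y)$ be the set of those $i$ for which $|\xi\cdot\nu(y)|\ge\gamma$ throughout $\cK_i$. Insert into~\eqref{eq:eval} the decomposition
\[
D^\alpha\delta_0=\sum_{i\in J(y)}\vartheta_i(D)D^\alpha\delta_0+g_{\alpha,J(y)} .
\]
This yields $S_l=X_l+Y_l$ for $l=0,1$, where $X_l$ comes from the sum over $i$. By~\eqref{eq:R} and Lemma~\ref{lem:bessel}, $\|X_l\|\le C_\gamma$.

On $\Sp$, the Fourier transform of $g_{\alpha,J(y)}$ is bounded independently of $\gamma$ and vanishes outside the belt $|\xi\cdot\nu(y)|\le3\gamma$. For fixed $\gamma$ only finitely many such distributions occur. Lemma~\ref{lem:dos} thus gives $\|Y_l\|_2^2\le C\gamma L^{d-1}$ for large $j$, with $C$ independent of $\gamma$. In view of~\eqref{eq:HS},
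\[
K=K_0+K_1,\qquad\|K_0\|\le C_\gamma^2,\qquad\|K_1\|_1\le C\gamma^{1/2}L^{d-1}.
\]
Taking the trace over the negative spectral subspace of $K$, we find
\[
\tr K_-\le C_\gamma^2\,n(G,B)+C\gamma^{1/2}L^{d-1}.
\]
Let first $j\to\infty$ and then $\gamma\to0$. With~\eqref{eq:contra} and~\eqref{eq:trace} we obtain
\begin{equation}\label{eq:small}
\|K\|_1=\tr K+2\tr K_-=o(L^{d-1}).
\end{equation}

\smallskip
\noindent\emph{Step 4: two families of wave packets.}
Let $\omega_\pm=(\pm e_1+e_2)/\sqrt2$. The orbits $\mathcal C_\pm=\{M(s)\omega_\pm\colon s\in\R\}$ are circles of radius $r$ in the $x'$-plane, with centres $r(-e_1\pm e_2)/\sqrt2$. They cross at a right angle at $0$, and their only other common point is $z_*$. More precisely,
\[
M(-s_\pm)\omega_\pm=z_*,\qquad s_+=T/4,\quad s_-=3T/4 .
\]

Let $\delta\le1/100$ be a small absolute constant. Choose $\hat f_\pm\in C_c^\infty(\R^d)$ non-negative, supported in $\{|\xi-\omega_\pm|\le\delta\}$, positive at $\omega_\pm$, and mapped to each other by $\xi_1\mapsto-\xi_1$. Choose $0\le\zeta\in C_c^\infty(-\delta,\delta)$ with integral $1$, and put
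\[
h_\pm=r^{-1/2}\int\zeta\Big(\frac{s+s_\pm}r\Big)U(s)f_\pm\dd s,\qquad V_\pm a=\int_\Gamma a(y)\,\tau_yh_\pm\dd\sigma(y).
\]
Here $f_\pm$ is multiplied by a function of $H$ of modulus at most $C\Lambda^{1/2}$. Lemma~\ref{lem:dos} gives $\|h_\pm\|\le C$, and Lemma~\ref{lem:bessel} shows that $V_\pm\colon L^2(\Gamma)\to L^2(\R^d)$ are uniformly bounded. By~\eqref{eq:small},
\begin{equation}\label{eq:pair}
\int_\Gamma(K\tau_yh_+,\tau_yh_-)\dd\sigma(y)=\tr\big(V_-^*KV_+\big)=o(L^{d-1}).
\end{equation}

We next replace $E\tau_yh_\pm$ by the translate of the explicit function
\begin{equation}\label{eq:u}
u_\pm=\cR_0h_\pm=\int\beta_\pm(s/r)\,U(s)f_\pm\dd s,\qquad\beta_\pm(t)=\int_0^\pi\zeta\Big(t-t'+\frac{s_\pm}r\Big)\dd t' .
\end{equation}
The functions $\beta_\pm$ do not depend on $r$. They take values in $[0,1]$, equal $1$ near $0$, and vanish for $|t|\ge\frac{3\pi}4+\delta$.

For the $s$ and $\xi$ entering the definition of $h_\pm$ we have $|M(s)\xi-z_*|\le9\delta r<r/8$. For $y\in\Gamma$, the weight $w$ equals $1$ within distance $r/4$ of $y+z_*$. Lemma~\ref{lem:prop} gives $\|(1-w)\tau_yh_\pm\|=O(r^{-N})$ for every $N$. Since $\psi(1)=1$, we also have $\|(H+1)(\Psi-1)\cR_0\|\le Cr^{-1/2}$. Together with~\eqref{eq:R} these bounds yield
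\[
\big\|(H+1)(E\tau_yh_\pm-\tau_yu_\pm)\big\|\le Cr^{-1/2},\qquad y\in\Gamma .
\]
By (G1), the values and the magnetic normal derivatives of the two functions differ by $O(r^{-1/2})$ in $L^2(\Sigma)$. Furthermore, by~\eqref{eq:HS},
\[
\int_\Gamma\|S_l\tau_yh_\pm\|^2\dd\sigma(y)=\|S_lV_\pm\|_2^2\le CL^{d-1}.
\]
The Cauchy--Schwarz inequality now turns~\eqref{eq:pair} into
\begin{equation}\label{eq:I}
\int_\Gamma I_y\dd\sigma(y)=o(L^{d-1}),\qquad I_y=\frac12\int_{\Sigma-y}\Big((\ii\nu\cdot\Pi u_+)\,\overline{u_-}+u_+\,\overline{\ii\nu\cdot\Pi u_-}\Big)\dd\sigma .
\end{equation}

\smallskip
\noindent\emph{Step 5: on the boundary the packets overlap only near the origin.}
Let
\[
Z_\pm=\big\{M(s)\xi\colon|s|\le(\tfrac{3\pi}4+\delta)r,\ |\xi-\omega_\pm|\le\delta\big\}.
\]
For these $s$ and $\xi$ we have $|M(s)\omega_\pm|=2r|\sin(s/r)|\ge|s|/2$, and so $|M(s)\xi|\ge|s|/4$. Split the integral in~\eqref{eq:u} at $|s|=8|x|$. Lemma~\ref{lem:prop} gives
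\begin{equation}\label{eq:ubound}
|\Pi^\alpha u_\pm(x)|\le C_N\langle x\rangle\big(1+\dist(x,Z_\pm)\big)^{-N}.
\end{equation}

Consider the cone $\mathcal A=\{x_1\ge-|x|/2\}$. It contains $\Sigma-y$ for every $y\in\Gamma$, and it does not contain $z_*$. By transversality at $0$, compactness and scaling, there is an absolute constant $c_0>0$ with
\[
\dist(x,\mathcal C_+)+\dist(x,\mathcal C_-)\ge c_0|x|,\qquad x\in\mathcal A .
\]
Each $z\in Z_\pm$ lies within distance $8\delta|z|$ of $\mathcal C_\pm$. Since $0\in Z_\pm$, the point of $Z_\pm$ nearest to $x$ has length at most $2|x|$. Taking $\delta\le c_0/64$, we get $\dist(x,Z_+)+\dist(x,Z_-)\ge c_0|x|/2$ on $\mathcal A$. By~\eqref{eq:ubound},
\begin{equation}\label{eq:dom}
|\Pi^\alpha u_+(x)|\,|\Pi^{\alpha'}u_-(x)|\le C\langle x\rangle^{-d},\qquad x\in\mathcal A,\quad|\alpha|,|\alpha'|\le1 .
\end{equation}

As $B\to0$, $U(s)f_\pm\to e^{\ii s(\Delta+1)}f_\pm$ in $L^2$. By Lemma~\ref{lem:prop} the convergence also holds in $C^1_{\rm loc}$, with a majorant integrable over the times occurring in~\eqref{eq:u}. Thus $u_\pm$ converges in $C^1_{\rm loc}$ to
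\[
v_\pm(x)=\int_\R e^{\ii s(\Delta+1)}f_\pm(x)\dd s=\int_{\R^{d-1}}e^{\pm\ii x_1\sqrt{1-|\xi|^2}+\ii\tilde x\cdot\xi}\,a_0(\xi)\dd\xi,\qquad x=(x_1,\tilde x).
\]
Here $0\le a_0\in C_c^\infty(\{|\xi|<1\})$ is not identically zero and is the same for both signs. For unit vectors $\mathsf n$ near $-e_1$ put
\[
I(\mathsf n)=\frac12\int_{\mathsf n^\perp}\partial_{\mathsf n}\big(v_+\overline{v_-}\big)\dd\sigma .
\]
The bound~\eqref{eq:dom} is inherited by $v_\pm$, so $I$ is continuous. By Plancherel's theorem,
\[
I(-e_1)=-\ii(2\pi)^{d-1}\int\sqrt{1-|\xi|^2}\;a_0(\xi)^2\dd\xi\ne0 .
\]
The function $I$ depends only on $f_\pm$, which were chosen independently of $\eta$. We now require that $|I(\mathsf n)-I(-e_1)|\le\frac13|I(-e_1)|$ whenever $|\mathsf n+e_1|\le\eta$.

Take any points $y_j\in\Gamma_j$, and any subsequence along which $\nu(y_j)\to\mathsf n$. By (G2), the surfaces $\Sigma_j-y_j$ converge to $\mathsf n^\perp$ in $C^1$ on bounded sets. By (G1) and~\eqref{eq:dom}, the region $|x|>\rho$ contributes $O(1/\rho)$ to $I_{y_j}$. Hence $I_{y_j}\to I(\mathsf n)$. It follows that, for large $j$,
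\[
|I_y-I(-e_1)|\le\tfrac12|I(-e_1)|\qquad\text{for all }y\in\Gamma .
\]
Since $\sigma(\Gamma)\ge\kappa L^{d-1}$, this contradicts~\eqref{eq:I}. Theorem~\ref{thm:1} is proved.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

By scaling we may take $\|B\|=2$. Let $(\rho,\phi,t)$ be cylindrical coordinates about the direction of the field. For large $R$ consider the plate with a rim
\[
\Omega_R=\{\rho<R+1,\ |t|<\pi/2\}\cup\{R<\rho<R+1,\ |t|<\pi\}.
\]
We call the first set the plate, and the two remaining pieces the collars. In an infinite plate of this thickness, the lowest Dirichlet band and the second Neumann band both lie exactly at the energy $3$. We show that the rim pushes almost all of the former down and almost all of the latter up.

On functions $u(\rho,t)e^{-\ii m\phi}$, $m\in\mathbb Z$, the magnetic form minus three times the squared norm equals, up to the factor $2\pi$,
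\[
\mathfrak q[u]=\iint\big(|\partial_\rho u|^2+|\partial_tu|^2+(g^2-3)|u|^2\big)\rho\dd\rho\dd t,\qquad g(\rho)=\rho-\frac m\rho .
\]
Let $\gamma_0$ be a large absolute constant, let $R\ge4\gamma_0$, and put $\gamma=g(R)$. We call $m$ \emph{interior} if $0\le m\le R^2-\gamma_0R$. For such $m$ we have $\gamma\ge\gamma_0$, and $\gamma\le g\le\gamma+2$ on $[R,R+1]$. We substitute
\[
u=Fv,\qquad F=\rho^me^{-\rho^2/2},\qquad W=\rho F^2 .
\]
Then $-2\gamma-4\le W'/W\le1-2\gamma$ on $[R,R+1]$. On any radial interval $(\rho_1,\rho_2)$,
\begin{equation}\label{eq:gs}
\int\big(|\partial_\rho u|^2+(g^2-2)|u|^2\big)\rho\dd\rho=\int|\partial_\rho v|^2W\dd\rho-\big[gW|v|^2\big]_{\rho_1}^{\rho_2}.
\end{equation}

\smallskip
\noindent\emph{Step 1: each interior $m$ has a Dirichlet eigenvalue below $3$.}
Under Dirichlet conditions, \eqref{eq:gs} gives $\mathfrak q[u]=\iint(|\nabla v|^2-|v|^2)W\dd\rho\dd t$. Let $\zeta(\rho)$ equal $1$ up to $R+\frac12$ and decrease linearly to $0$ at $R+1$. Fix $0\le\chi\in C_c^\infty((0,1)\times(-1,1))$ with $\chi(\cdot,0)\not\equiv0$. Take $v=v_0+v_1$, where
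\[
v_0=\zeta(\rho)\,1_{\{|t|<\pi/2\}}\cos t,\qquad v_1=\eps\gamma^{-1}\chi\big(\gamma(\rho-R),\gamma(t-\tfrac\pi2)\big).
\]
The contribution of $v_0$ is $\frac\pi2\int|\zeta'|^2W\dd\rho\le Ce^{-\gamma}W(R)$. On $\supp v_1$ the weight $W$ is comparable with $W(R)$. Integration by parts in $t$ shows that the cross term equals $-2\int v_1(\rho,\frac\pi2)W\dd\rho$. Hence
\[
\mathfrak q[u]\le W(R)\big(Ce^{-\gamma}-c\eps\gamma^{-2}+C\eps^2\gamma^{-2}\big).
\]
This is negative if we first fix $\eps$ small and then take $\gamma_0$ large.

\smallskip
\noindent\emph{Step 2: for interior $m$, the form $\mathfrak q$ is positive on Neumann trial functions odd in $t$.}
It suffices to integrate over $t>0$. In the collar, for large $\gamma_0$,
\[
\int_{\pi/2}^\pi\big(|\partial_tu|^2+(g^2-3)|u|^2\big)\dd t\ge|u(\rho,\tfrac\pi2)|^2+\int_{\pi/2}^\pi|u|^2\dd t .
\]
Since $v(\rho,0)=0$, the integral $\int_0^{\pi/2}(|\partial_tv|^2-|v|^2)\dd t$ is non-negative. After adding $|v(\rho,\frac\pi2)|^2$ it is at least $c_1\int_0^{\pi/2}|v|^2\dd t$, with an absolute $c_1>0$. By~\eqref{eq:gs}, it remains to show that
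\begin{equation}\label{eq:hardy}
\int_0^{R+1}|v'|^2W\dd\rho+c_1\int_R^{R+1}|v|^2W\dd\rho>(\gamma+2)\,W(R+1)\,|v(R+1)|^2
\end{equation}
for every non-zero function $v$ of $\rho$.

Write $v(R+1)=v(\rho_0)+\int_{\rho_0}^{R+1}v'\dd\rho$ and use $|x+y|^2\le3|x|^2+\frac32|y|^2$. Note that $\int_R^{R+1}W(R+1)/W\dd\rho\le1/(2\gamma-1)$. Averaging over $\rho_0\in(R,R+\frac12)$ gives
\[
W(R+1)|v(R+1)|^2\le6e^{1/2-\gamma}\int_R^{R+1}|v|^2W\dd\rho+\frac3{2(2\gamma-1)}\int_R^{R+1}|v'|^2W\dd\rho .
\]
For large $\gamma_0$ this implies~\eqref{eq:hardy}.

\smallskip
\noindent\emph{Step 3: the remaining Neumann eigenvalues.}
Let $m$ be interior or negative, so that $g\ge\gamma_0$ on $[R,R+1]$. Decouple the collars by Neumann conditions. They contribute no eigenvalue $\le3$. In the plate the variables separate, with the radial form
\[
\mathfrak h[u]=\int_0^{R+1}\big(|u'|^2+g^2|u|^2\big)\rho\dd\rho .
\]
Choose $\zeta_1,\zeta_2$ with bounded derivatives and $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=1$ on $[0,R]$ and $\zeta_1(R+1)=0$. The localisation error is supported where $g\ge\gamma_0$, so
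\[
\tfrac32\,\mathfrak h[u]\ge\mathfrak h[\zeta_1u]+\mathfrak h[\zeta_2u].
\]
In the whole plane, the radial eigenvalues are at least $6$, except for the simple eigenvalue $2$ when $m\ge0$. Hence $\mathfrak h[u]\ge4\|u\|^2$ if $m<0$, or if $m$ is interior and $\zeta_1u\perp F$. The even Neumann modes in $t$ have the eigenvalues $0,4,16,\dots$ Together with Step~2, this shows that a negative $m$ has no Neumann eigenvalue $\le3$ and that an interior $m$ has at most one.

If $m\ge(R+3)^2$, then $g^2>3$ throughout $\Omega_R$, and there is no eigenvalue $\le3$. This leaves $O(R)$ values of $m$. For each of them $\sqrt m\ge R-\gamma_0$, so $g^2\ge4$ for $\rho\le R-\gamma_0-1$. Decouple this part by a Neumann condition. What remains of the meridian section is a translate of a fixed Lipschitz domain, on which $\rho/R\in[\frac12,2]$. So each of these $m$ contributes a bounded number of eigenvalues $\le3$.

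\smallskip
\noindent\emph{Step 4: conclusion.}
Let $k=\lfloor R^2-\gamma_0R\rfloor+1$ be the number of interior $m$. We have found at least $k$ Dirichlet eigenvalues below $3$, and at most $k+O(R)$ Neumann eigenvalues not exceeding $3$. Thus, with an absolute constant $C$,
\[
\lambda_k^B(\Omega_R)<3<\mu^B_{k+\lceil C\sqrt k\rceil}(\Omega_R).
\]
Finally, round off the corners of the meridian section at a scale tending to zero. The resulting smooth domains satisfy a uniform cone condition, so they have uniformly bounded $H^1$-extension operators~\cite{Ch75}. Their Dirichlet and Neumann eigenvalues therefore converge to those of $\Omega_R$, and the two strict inequalities persist. Letting $R\to\infty$ proves the theorem.\qed

\appendix
\section{A band-limited factor vanishing at the Landau levels}\label{app}

Recall that $r=1/b$ and $\varphi_0(t)=1+e^{-\ii\pi r(t^2-1)}$.

\begin{lem}\label{lem:app}
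There are absolute constants $C_0\ge40$ and $C$ such that, for all small $b>0$, there is an even function $\varphi$ with $\hat\varphi\in C_c^\infty([-C_0r,C_0r])$, $|\varphi|\le C$, and
\[
|\varphi(t)-\varphi_0(t)|\le C\,\big|(2q+1)b+t^2-1\big|\qquad\text{for all }t\in\R,\ q\in\N_0 .
\]
\end{lem}

\begin{proof}
Let $\vartheta\in C_c^\infty(-3,3)$ be even and equal to $1$ on $[-2,2]$. On $\supp\vartheta$ the derivative of the phase $\pi rt^2$ is at most $6\pi r<19r$ in modulus. Multiply the Fourier transform of $\vartheta\varphi_0$ by an even smooth cut-off which equals $1$ on $[-20r,20r]$ and is supported in $[-40r,40r]$. By non-stationary phase, the resulting function $\varphi_1$ satisfies $\|\varphi_1-\vartheta\varphi_0\|_{C^2(\R)}=O(r^{-N})$ for every $N$.

For those $q$ with $(2q+1)b<1+b$, define the nodes $t_q=(1-(2q+1)b)_+^{1/2}\in[0,1]$. The squares of consecutive nodes differ by at least $b$, so $|t_q\pm t_{q'}|\ge|q-q'|\,b/2$. Fix an even function $\chi\ge0$ with $\chi(0)=1$ and $\hat\chi\in C_c^\infty(-1,1)$, and put
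\[
\chi_q(t)=\chi\big(C_0r(t-t_q)\big)+\chi\big(C_0r(t+t_q)\big).
\]
The matrix $(\chi_q(t_{q'}))$ has diagonal entries at least $1$. If the absolute constant $C_0$ is large, its off-diagonal row sums are at most $\frac12$. So there are coefficients $c_q=O(r^{-N})$ such that $\varphi=\varphi_1+\sum_qc_q\chi_q$ agrees with $\varphi_0$ at all nodes.

The difference $f=\varphi-\varphi_0$ is even and bounded, and $\|f\|_{C^2[-2,2]}\le b$ for small $b$. In particular $|f'(t)|\le bt$ on $[0,2]$. For $t\in[0,2]$ and each node we obtain
\[
|f(t)|\le\tfrac b2\,|t^2-t_q^2|\le\big|(2q+1)b+t^2-1\big| .
\]
For the remaining $q$, the right-hand side is at least $b\ge|f(t)|$. For $t\ge2$ it is at least $3$, for every $q$.
\end{proof}

\end{document}
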